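# Indiscrete common commensurators from symmetries of finite covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Mj used irreducible lattices in products of trees to show that certain right-angled Artin groups and their Bestvina–Brady subgroups have a non-discrete common commensurator. We give a one-page proof that uses only covering spaces. The commensurating elements are lifts of explicit symmetries of finite covers of the Salvetti complex. We also show that this construction works whenever the common commensurator is non-discrete, which answers a question of Huang and Mj.

## 1. Introduction

Let $\Gamma$ be a nonempty finite simplicial graph with vertex set $V$, and write $\operatorname{lk}(s)$ for the set of neighbours of $s\in V$. The right-angled Artin group of $\Gamma$ is
$$A=\langle\, V\mid st=ts \text{ for } t\in\operatorname{lk}(s)\,\rangle .$$
The *height* homomorphism $h\colon A\to\mathbb Z$ sends every generator to $1$. Its kernel $B$ is the Bestvina–Brady group.

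Let $X$ be the universal cover of the Salvetti complex of $A$, a CAT(0) cube complex. Let $G=\operatorname{Aut}(X)$ be its group of cubical automorphisms, with the topology of pointwise convergence on vertices. Then $A$ is a uniform lattice in $G$. For $K\le G$, the commensurator $\operatorname{Comm}_G(K)$ consists of the $g\in G$ such that $K\cap gKg^{-1}$ has finite index in both $K$ and $gKg^{-1}$. We study the *common commensurator*
$$C=\operatorname{Comm}_G(A)\cap\operatorname{Comm}_G(B).$$

### Previous results

Huang and Mj [HM] disproved a CAT(0) analogue of the Greenberg–Shalom hypothesis by proving the following.

**Theorem HM.**

1. [HM, Theorem 1.3] There are a locally finite regular tree $T$, a lattice in $\operatorname{Aut}(T)$, and an infinite normal subgroup of infinite index in that lattice, whose common commensurator is not discrete.
2. [HM, Theorem 1.5] Let $\Gamma$ be a wedge of four copies of a finite simplicial graph $\mathcal G$ along a vertex $v$, where $\mathcal G$ has at least two vertices. Then $C$ is not discrete.
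3. [HM, Corollary 1.6] For every $n\ge1$ there is an example as in (1) with a CAT(0) cube complex in place of $T$, a uniform lattice, and a normal subgroup of type $F_n$.
4. [HM, Theorems 3.5(2) and 4.6(5)] In their examples for (1) and (2), no finite-index subgroup of the commensurator of the normal subgroup $K$ normalizes a finite-index subgroup of $K$.

Their proof of (1) uses Wise's irreducible lattice in a product of two trees. For (2), they start with an irreducible arithmetic lattice supplied by Borel and Harder. They modify it using residual finiteness and Leighton's theorem, and then extend it to a lattice acting on the product of $X$ with a tree, adapting a construction of Hughes. Part (4) also uses a result of Huang and Kleiner on actions by quasi-isometries of $\mathbb Z$. I know of no other proof of Theorem HM.

### What is new

We prove a more general theorem without any of these tools. Consider the condition

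$$(\ast)\qquad \text{some nontrivial automorphism } \sigma \text{ of } \Gamma \text{ fixes every neighbour of some vertex } w.$$

The vertex $w$ itself need not be fixed.

**Theorem 1.** *If $\Gamma$ satisfies $(\ast)$, then:*

*(a) $C$ is not discrete;*

*(b) no finite-index subgroup of $C$, and hence none of $\operatorname{Comm}_G(B)$, normalizes a finite-index subgroup of $B$.*

Section 2 proves Theorem 1, and Section 3 reads off all of Theorem HM, for the same groups that Huang and Mj consider.

Section 4 is not needed for Theorem HM. It proves the following converse, in which $\iota$ is the automorphism of $A$ inverting every generator.

**Theorem 2.** *If $\Gamma$ does not satisfy $(\ast)$, then $C=A\rtimes(\operatorname{Aut}(\Gamma)\times\langle\iota\rangle)$. In particular, $C$ is discrete.*

Huang and Mj ask whether $C$ is non-discrete for every non-complete graph [HM, Remark 1.7]. The answer is no, since the pentagon and the path on four vertices both fail $(\ast)$.

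### The idea

Suppose $A$ is free on $w,s,t$. Take a long cycle of $w$-edges, with an $s$-loop and a $t$-loop at each vertex. This is a finite cover of the rose. Swap the two loops at one vertex, and lift this symmetry to the tree, using the opposite vertex as base point.

The lift commensurates $A$ because the cover is finite. It commensurates $B$ because it also preserves height. It is close to the identity because the swap takes place far from the base point. The general proof is the same, with $\sigma$ in place of the swap.

Obtaining commensurators from finite covers is classical for trees; see [BK], and [GM] for the orientation-preserving case. Condition $(\ast)$ is a variant of the Haglund–Paulin criterion for a Davis complex to have a non-discrete automorphism group [HP, Théorème 5.12], in which $w$ must also be fixed. See also [Wh, BF].

## 2. Proof of Theorem 1

We use the standard description of the covers of the Salvetti complex. The cover associated with a transitive right $A$-set $I$ has one cube $(i,Q)$, a copy of $[0,1]^Q$, for each $i\in I$ and each clique $Q\subseteq V$. For $s\in Q$, the faces on which the $s$-coordinate equals $0$ and $1$ are, respectively,
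$$(i,\,Q\setminus\{s\})\qquad\text{and}\qquad(i\cdot s,\,Q\setminus\{s\}).$$
Thus the vertex set is $I$, and there is an oriented edge $(i,s)$ with *label* $s$ from $i$ to $i\cdot s$.

Taking $I=A$ gives $X$. The left action of $A$ on $X$ preserves labels and orientations, and $h$ increases by $1$ along each oriented edge.

**Step 1: a finite cover.** Let $W$ be the orbit of $w$ under $\langle\sigma\rangle$. Since $\sigma$ fixes $\operatorname{lk}(w)$, every vertex of $W$ has link $\operatorname{lk}(w)$. In particular, no two vertices of $W$ are adjacent.

Fix an integer $r\ge2$, and let the generators act on $\mathbb Z/2r\mathbb Z$ by
$$
i\cdot s=\begin{cases}
i+1 & \text{if } s=w,\\
1-i & \text{if } s\in W\setminus\{w\},\\
i & \text{if } s\notin W.
\end{cases}\tag{1}
$$
(If $\sigma$ fixes $w$, as it will for wedges, the middle case does not occur and the cover is cyclic.) Of any two adjacent generators, at least one acts trivially. So (1) defines a right action of $A$, and it is transitive.

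Let $Y$ be the associated finite cover. Let $p\colon X\to Y$ be the covering map given on vertices by $p(x)=r\cdot x$. Its deck group is the stabilizer $H\le A$ of $r$, which has index $2r$.

**Step 2: a symmetry of the cover.** Put $\sigma_0=\sigma$, and $\sigma_i=\mathrm{id}$ for $i\ne0$. Define $f\colon Y\to Y$ by
$$f(i,Q)=(i,\sigma_i(Q)),$$
sending the coordinate $s$ to the coordinate $\sigma_i(s)$. This respects faces provided that, for all $i$ and $s$,
$$i\cdot\sigma_i(s)=i\cdot s\qquad\text{and}\qquad \sigma_{i\cdot s}=\sigma_i\ \text{ on }\operatorname{lk}(s).$$

The first equality needs checking only for $i=0$. It holds because $0\cdot s$ is $1$ for $s\in W$ and $0$ for $s\notin W$, and $\sigma$ preserves $W$. The second holds for $s\notin W$ because then $i\cdot s=i$. It holds for $s\in W$ because then $\sigma$ is the identity on $\operatorname{lk}(s)$.

Since $f$ permutes the cubes bijectively, it is an automorphism of $Y$. It preserves edge orientations and fixes every edge that does not start at $0$.

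**Step 3: the lift.** Let $g\in G$ be the lift of $f$ that fixes the vertex $1\in X$. Being a lift, $g$ normalizes the deck group $H$. It preserves edge orientations and fixes $1$, so it preserves the height of every vertex.

For $a\in H$, the element $gag^{-1}\in H$ sends the vertex $1$ to $g(a)$. Hence $h(gag^{-1})=h(g(a))=h(a)$, so $g$ also normalizes $H\cap B$. As $H$ and $H\cap B$ have finite index in $A$ and $B$ respectively, we have $g\in C$.

By construction,
$$g \text{ sends the edge } (x,s) \text{ to an edge labelled } \sigma_{p(x)}(s).\tag{2}$$
Taking $p(x)=0$ shows that $g$ is not the identity.

Each permutation in (1) changes the cyclic distance to $0$ by at most one. So an edge path of length less than $r$ starting at the vertex $r\in Y$ avoids $0$, and is fixed by $f$. By uniqueness of path lifting, $g$ fixes the ball of radius $r-1$ about $1$ in the $1$-skeleton of $X$. Letting $r\to\infty$ proves (a).

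**Step 4: normalizers.** Suppose that a finite-index subgroup of $C$ normalizes a finite-index subgroup $B'\le B$. Then $B'$ has finitely many $C$-conjugates, each commensurable with $B$. Their intersection $N$ has finite index in $B$ and is normalized by $C$.

Choose a generator $u\ne w$. Since $w^2u^{-2}\in B$, some power $b=(w^2u^{-2})^n$ with $n\ge1$ lies in $N$. Apply Steps 1–3 with $r=2n$. The element $u^2$ acts trivially in (1), so $p(b)=r+2n=0$.

Since $g$ fixes each edge $(1,s)$, the automorphism $gbg^{-1}$ sends $(1,s)$ to $g(b,s)$. By (2), this edge has label $\sigma(s)$. But $gbg^{-1}\in N\le A$ preserves labels. Thus $\sigma=\mathrm{id}$, a contradiction. This proves (b). $\qquad\blacksquare$

## 3. Deduction of Theorem HM

If $\Gamma$ has at least two vertices, then $B$ is an infinite normal subgroup of $A$ with $A/B\cong\mathbb Z$.

**(1)** Let $\Gamma$ consist of $d\ge2$ isolated vertices. Then $X$ is the $2d$-regular tree. All links are empty, so any transposition satisfies $(\ast)$, and Theorem 1(a) applies.

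The case $d=2$ is the example of [HM, Theorem 3.5]. The lattice there is $\pi_1M$, where $M$ is the horizontal fibre through the vertex of Wise's complex. The normal subgroup is the kernel of the homomorphism induced by projection to the base circle. The vertex space of that complex has one vertex and its edge space has two [HM, proof of Lemma 3.4]. So $M$ is a rose with two petals, each going once around the base circle, and the pair of groups is $(A,B)$.

**(2)** Let $\sigma$ exchange the first two copies of $\mathcal G$ and fix the others. Let $w\ne v$ be a vertex of the third copy. All neighbours of $w$ lie in the third copy, so $(\ast)$ holds and Theorem 1(a) applies. In particular, three copies suffice.

**(3)** The Bestvina–Brady theorem [BB] says that $B$ is of type $F_n$ if and only if the flag complex of $\Gamma$ is $(n-1)$-connected. In (2), take $\mathcal G$ to be the $1$-skeleton of a flag triangulation of the $n$-sphere. The flag complex of $\Gamma$ is then a wedge of $n$-spheres, so $B$ is of type $F_n$.

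**(4)** Apply Theorem 1(b) to the graphs in (1) and (2). Theorem 4.6 of [HM] is phrased for finite-index subgroups of $A$ and $B$. These have the same commensurators as $A$ and $B$, so both conclusions of Theorem 1 hold for them too. $\qquad\blacksquare$

## 4. Proof of Theorem 2

The group $\operatorname{Aut}(\Gamma)\times\langle\iota\rangle$ acts faithfully on $X$, fixes the vertex $1$, and normalizes $A$ and $B$. So $C$ contains the stated semidirect product. For the reverse inclusion we need a lemma that holds for every $\Gamma$. Its length comparison is similar to the one in [HM, Proposition 5.11].

**Lemma 3.** *Every $g\in C$ either preserves all edge orientations of $X$ or reverses them all.*

*Proof.* On the finite-index subgroup $A'=A\cap g^{-1}Ag$ of $A$, consider the homomorphisms $a\mapsto h(a)$ and $a\mapsto h(gag^{-1})$. Their kernels, $A'\cap B$ and $A'\cap g^{-1}Bg$, are commensurable. Since $\mathbb Z$ is torsion-free, the kernels are equal. As $h$ is nonzero on $A'$, there is a nonzero rational number $\lambda$ such that
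$$h(gag^{-1})=\lambda h(a)\qquad\text{for all } a\in A'.$$
Replacing $g$ by $g^{-1}$ replaces $\lambda$ by $\lambda^{-1}$, so we may assume that $|\lambda|\ge1$.

Given an edge $(x,s)$, choose $n\ge1$ with $a=xs^nx^{-1}\in A'$. The path $x,xs,\dots,xs^n=ax$ is mapped by $g$ to a path of length $n$ from $g(x)$ to $(gag^{-1})g(x)$. The height changes by $\lambda n$ along this image path, and by $\pm1$ at each step. Hence $\lambda=\pm1$, and the height changes by $\lambda$ at every step. So $g$ preserves the orientation of $(x,s)$ if $\lambda=1$ and reverses it if $\lambda=-1$. $\qquad\blacksquare$

The rest is the usual argument for rigid defining graphs; compare [HP] and [CDM, Proposition 2.1]. Suppose that $(\ast)$ fails, and let $g\in C$. After composing with an element of $A$, and with $\iota$ if necessary, we may assume that $g$ fixes $1$ and preserves orientations. For each vertex $x$, define a permutation $\alpha_x$ of $V$ by
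$$g(x,s)=(g(x),\alpha_x(s)).$$
Two edges leaving a vertex span a square exactly when their labels are adjacent. Hence $\alpha_x\in\operatorname{Aut}(\Gamma)$.

Let $w\in V$ and $t\in\operatorname{lk}(w)$. The edges $(x,t)$ and $(xw,t)$ are opposite sides of a square, so their images under $g$ have the same label. Thus $\alpha_x^{-1}\alpha_{xw}$ fixes $\operatorname{lk}(w)$ pointwise. Since $(\ast)$ fails, $\alpha_x=\alpha_{xw}$.

As $X$ is connected, $\alpha_x$ is independent of $x$, and $g$ is induced by this automorphism of $\Gamma$. This proves the formula for $C$. The stabilizer of the vertex $1$ in $C$ is therefore finite, so $C$ is discrete. $\qquad\blacksquare$
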